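\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal L}
\newcommand{\LL}{\mathrm L}
\newcommand{\K}{\mathsf K}
\newcommand{\step}[2]{\smallskip\noindent$\circ$~\textsc{Step #1}. \textit{#2.}}

\title[A short proof of the smoothing effect]{A short proof of the smoothing effect\\ for $0$-order $p$-Laplacian evolution problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal equation
\[
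u_t(x,t)=\int_{\R^n}J(x-y)|u(y,t)-u(x,t)|^{p-2}(u(y,t)-u(x,t))\,dy,
\]
where $J$ is an even and bounded probability density. Bonforte and Salort discovered that it has an $\LL^q$--$\LL^\infty$ smoothing effect when $p>2$, and that its bounded solutions are regular of order $p$ in time. We give a short and self-contained proof of their theorem. The smoothing comes from one differential inequality, which compares the supremum of $|u|$ with its supremum outside a fixed small set. The argument does not use the B\'enilan--Crandall estimate, and it applies directly to solutions that change sign. We also show that the order $p$ is optimal for every $p>2$ other than the even integers. In particular, the $C^\infty$ regularity in time that had been asserted for odd $p$ does not hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the diffusion generated by the \emph{$0$-order $p$-Laplacian}
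\[
\J_pu(x):=\int_{\R^n}J(x-y)|u(y)-u(x)|^{p-2}(u(y)-u(x))\,dy,\qquad p>1,\quad n\ge1.
\]
Throughout, $J$ is nonnegative, even and bounded, and $\int_{\R^n}J=1$. The basic reference for such operators is the monograph \cite{AMRT}. Our main object is the \emph{Cauchy problem}
\begin{equation}\label{eqC}\tag{C}
\begin{cases}
u_t=\J_pu&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0\in\LL^q(\R^n),&1\le q\le\infty.
\end{cases}
\end{equation}
Bonforte and Salort \cite{BS} proved that for $p>2$ its solutions are bounded at all positive times, although $\J_p$ involves no derivative. We look for the simplest answer to the question
\begin{center}
\textit{Why does an operator of order zero remove the peaks of the initial datum?}
\end{center}

\noindent\textbf{The linear case.} For $p=2$ the equation is $u_t=J*u-u$. A peak is multiplied by $e^{-t}$, so an unbounded datum gives an unbounded solution.

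\smallskip
\noindent\textbf{The nonlinear case.} For $p>2$ the height of a tall and thin peak roughly obeys $z'=-z^{p-1}$. Every solution of this equation lies below $((p-2)t)^{-1/(p-2)}$, whatever its initial value. The proof below is a rigorous version of this observation.

\subsection{The case of bounded domains}
Let $\Omega\subset\R^n$ be open and bounded, and let $u_0\in\LL^q(\Omega)$. In the \emph{Dirichlet problem} (D), the equation holds in $\Omega$ and $u=0$ outside $\Omega$. In the \emph{Neumann problem} (N), the equation holds in $\Omega$ and the integral defining $\J_p$ is restricted to $\Omega$. As in \cite{BS}, smoothing for (N) is proved under the condition
\begin{equation}\label{HJ}\tag{$H_J$}
\kappa:=\inf_{x\in\Omega}\int_\Omega J(x-y)\,dy>0.
\end{equation}

\subsection{Precise statement of the main results}

\subsubsection{Main results for the Cauchy problem}
The theorem we reprove is \cite[Theorem 1.2]{BS}, whose core is the smoothing estimate \cite[Theorem 4.2]{BS}. For $p>2$ we set, with $1/\infty=0$,
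\begin{equation}\label{ctes}
\delta:=2^{-\frac{2p+1}{p-2}},\qquad
\K_1:=\Big(\frac{2^{p+1}}{p-2}\Big)^{\frac1{p-2}},\qquad
\K_2:=\frac1\delta\Big(\frac{\|J\|_\infty}{\delta^{p-1}}\Big)^{\frac1q}.
\end{equation}

\begin{thm}[Cauchy problem: boundedness and time regularity]\label{thm.main}
Let $p>1$ and $q\in[1,\infty]$, and let $u$ be a solution of \eqref{eqC}, of arbitrary sign.
\begin{enumerate}[leftmargin=*,label={\rm(\alph*)}]
\item {\rm Boundedness.} If $p>2$, then
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le\frac{\K_1}{t^{\frac1{p-2}}}+\K_2\|u(t_0)\|_q\qquad\text{for all }t>0\text{ and }0\le t_0\le t.
\end{equation}
For every $p>1$,
\begin{equation}\label{stab}
\|u(t)\|_\infty\le\|u(t_0)\|_\infty\qquad\text{for all }0\le t_0\le t.
\end{equation}
\item {\rm Regularity in time.} Suppose that $M:=\|u(t_0)\|_\infty<\infty$ for some $t_0\ge0$. Write $p=N+\alpha$ with $N\in\N$ and $\alpha\in(0,1]$. Then
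\begin{equation}\label{time}
\|u(x,\cdot)\|_{C^{N,\alpha}([t_0,\infty))}\le\mathsf c(p,M)\qquad\text{for a.e. }x.
\end{equation}
If $p$ is an even integer, then $u(x,\cdot)$ is analytic, and
\begin{equation}\label{analytic}
\|\partial_t^ku(t)\|_\infty\le k!\,M\big((p-1)2^{p-1}M^{p-2}\big)^k\qquad\text{for all }k\ge0,\ t\ge t_0.
\end{equation}
\end{enumerate}
\end{thm}

Estimate \eqref{stab} is Corollary \ref{cor.stab}. Estimate \eqref{smooth} is proved in Theorem \ref{thm.smooth}, together with existence and uniqueness. Part (b) is proved in Section \ref{sec.time}.

\begin{rem}[Comparison with the statement in \cite{BS}]\label{rem.comp}\
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \textit{The kernel.} We need neither compact support nor $J(0)>0$. Evenness is not listed in the statements of \cite{BS}, but it is used there to prove contractivity \cite[Proposition 3.6]{BS}. We use it only for that purpose.
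\item \textit{The constants.} The values \eqref{ctes} differ from those of \cite{BS}, and are larger when $p$ is near $2$. The argument of \cite{BS} yields \eqref{smooth} when $u\ge0$ or $t_0=0$. In both cases Proposition \ref{prop.const} gives constants smaller than the ones found there. For sign-changing solutions and $t_0>0$, estimate \eqref{smooth} is stated in \cite{BS} but not derived. We prove it with the constants \eqref{ctes}, and claim nothing about the numerical values of \cite{BS} in that case.
\item \textit{Integer exponents.} For $p\notin\N$, the space in \eqref{time} is $C^{[p],p-[p]}$. For $p\in\N$, estimate \eqref{time} bounds all time derivatives up to order $p$, the last one almost everywhere. In \cite{BS}, derivatives of every order are claimed for all integers $p\ge2$. This is true for even $p$, by \eqref{analytic}, and false for odd $p$, by Proposition \ref{prop.opt}.
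\end{enumerate}
The separate theorems of \cite{BS} on spatial regularity and large-time behavior are not revisited here.
\end{rem}

\subsubsection{Main results for the Dirichlet and Neumann problems}

\begin{thm}[Bounded domains]\label{thm.dom}
Theorem \ref{thm.main} holds unchanged for {\rm(D)}. For {\rm(N)}, estimate \eqref{stab} and part {\rm(b)} hold unchanged. Under \eqref{HJ}, so does \eqref{smooth}, with $\K_1$ replaced by $\kappa^{-1/(p-2)}\K_1$, and with $\delta$ replaced by $\kappa^{1/(p-2)}\delta$ in the formula for $\K_2$.
\end{thm}

\subsection{Related results, novelties and main ideas of the proofs}
The only earlier proof of \eqref{smooth} known to us is that of \cite{BS}. It follows the smoothing effect of Bonforte and Endal \cite[Theorem 3.5]{BE} for porous medium equations of order zero. Comparison and time scaling first give the B\'enilan--Crandall estimate \cite{BC81} for nonnegative solutions. A numerical inequality and Young's inequality then give an $\LL^{p+q-2}$--$\LL^\infty$ bound, which is improved to $\LL^q$ by interpolation and absorption. A last comparison handles signed data. None of these steps is needed for our proof of Theorem \ref{thm.main}.

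\subsubsection{Smoothing effects when $p>2$}
Fix a set $E$ of small measure. Let $a(t)$ be the supremum of $|u(t)|$, and $b(t)$ its supremum outside $E$. Suppose that $b<\delta a$. A point of maximum then sees mostly low values, so $a$ decreases at a rate of order $a^{p-1}$. A point outside $E$ moves at a rate of order at most $(\delta a)^{p-1}$. Since $\delta^{p-1}\ll\delta$ for $p>2$, the difference
\[
D=a-b/\delta\qquad\text{satisfies}\qquad D'\le-c\,D^{p-1}\quad\text{as long as it is positive}.
\]
This bounds $D(t)$ independently of the datum. It remains to choose for $E$ a superlevel set of $|u|$ \emph{at the final time} $t$.

The use of this functional appears to be new, although it recalls the cone conditions of invariant manifold theory. The other tools are known. Differentiating a supremum at a point of maximum is standard, see \cite{CE}. C\'ordoba and C\'ordoba \cite{CC} combined it with a lower bound for a nonlocal operator to prove $\LL^\infty$ decay. Proposition \ref{prop.contr} is the usual complete accretivity computation \cite{BC91,AMRT}. We include its proof, and that of existence, because the existence theorem of \cite{BS} itself relies on the smoothing effect.

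\subsubsection{Regularity of solutions}
A bounded solution solves an ordinary differential equation in $\LL^\infty$, and part (b) is the usual bootstrap for such equations. Shankar and Hartland \cite{SH} took this viewpoint for nonlocal Dirichlet problems. They obtained a maximum principle, solvability forward and backward in time, and time derivatives of integer order. Backward solvability is also the source of our counterexample.

\subsection{Organization of the paper}
After the notation of Section \ref{sec.not}, Section \ref{sec.prop} proves contractivity and the maximum principle. The smoothing effect is proved in Section \ref{sec.smooth}, and time regularity in Section \ref{sec.time}. Section \ref{sec.cons} contains the improved constants and the counterexample, which are not used in the proofs of the main theorems.

\section{Notations}\label{sec.not}
We write $\|\cdot\|_r$ for the norm of $\LL^r=\LL^r(\R^n)$, and $E^c=\R^n\setminus E$. For $s\in\R$ we put $s_+=\max\{s,0\}$ and $L_p(s)=|s|^{p-2}s$. Integrals without a domain are over $\R^n$. The norm of $C^j$ is the sum of the suprema of the derivatives of order $0,\dots,j$. The norm of $C^{j,\alpha}$ adds the $\alpha$-H\"older seminorm of the last one. Given a solution $u$, we always write
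\[
a(t):=\|u(t)\|_\infty.
\]

\section{Properties of solutions}\label{sec.prop}

\begin{defn}\label{def.sol}
A \emph{solution} of \eqref{eqC} is a function $u\in C([0,\infty);\LL^q)\cap W^{1,1}_{\rm loc}((0,\infty);\LL^q)$ with $u(0)=u_0$ such that, for a.e.\ $t>0$,
\[
|u(t)|^{p-1}\in\LL^1+\LL^\infty\qquad\text{and}\qquad u_t(t)=\J_pu(t)\quad\text{a.e. in }\R^n.
\]
Solutions on a finite time interval, and solutions of (D) and (N), are defined in the same way.
\end{defn}

The condition on $|u|^{p-1}$ justifies the use of Fubini's theorem, which is tacit in \cite{BS}. It is automatic if $q\ge p-1$, or if $u(t)$ lies in $\LL^p$ or $\LL^\infty$. For $p>2$, the solution of \cite[Theorem 3.4]{BS} is constructed as a limit of solutions with bounded data. The proof of Theorem \ref{thm.smooth} shows that this limit is a solution in our sense, and the only one.

The results of this section hold, with the same proofs, on finite time intervals.

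\begin{prop}[Contractivity]\label{prop.contr}
Let $p>1$ and $q<\infty$, and let $u,v$ be solutions. For every $r\in[1,\infty]$, the possibly infinite quantities $\|(u(t)-v(t))_+\|_r$ and $\|u(t)-v(t)\|_r$ are nonincreasing in $t\ge0$. In particular, solutions are unique and $\|u(t)\|_r$ is nonincreasing.
\end{prop}

\begin{proof}
Let $w=u-v$, $k>0$ and $A=A(t)=\{w(t)>k\}$. The measure $|A|\le k^{-q}\|w(t)\|_q^q$ is locally bounded in $t$. By H\"older's inequality and the chain rule, $\int(w-k)_+$ is therefore continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, with
\[
\frac d{dt}\int(w-k)_+\,dx=\int_A\int J(x-y)\big[L_p(u(y)-u(x))-L_p(v(y)-v(x))\big]\,dy\,dx.
\]
The double integral converges absolutely, since $|A|<\infty$ and convolution with $J$ preserves $\LL^1+\LL^\infty$. The integrand is antisymmetric, so $A\times A$ contributes zero. The bracket has the sign of $w(y)-w(x)$, which is negative on $A\times A^c$. Hence $\int(w-k)_+$ is nonincreasing.

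For $1<r<\infty$, use $s_+^r=r(r-1)\int_0^\infty(s-k)_+k^{r-2}\,dk$. For $r=1$, let $k\downarrow0$. For $r=\infty$, take $k$ above the supremum of $w_+$ at the earlier time. The remaining claims follow by exchanging $u$ and $v$, and by taking $v=0$.
\end{proof}

\begin{lema}[Derivative of the maximum]\label{lem.max}
Let $p>1$, and let $u$ be a solution that is bounded on $\R^n\times I$, where $I$ is a compact interval. Then $u\in C^1(I;\LL^\infty)$, the function $a$ is Lipschitz on $I$, and for a.e.\ $t\in I$
\begin{equation}\label{max}
a'(t)\le-\gamma(t),\qquad\text{where}\quad\gamma(t):=\inf_x\int J(x-y)\big(a(t)-|u(y,t)|\big)^{p-1}dy.
\end{equation}
\end{lema}

\begin{proof}
Since $|u_t|\le(2\sup_Ia)^{p-1}$, the map $u\colon I\to\LL^\infty$ is Lipschitz. As $L_p$ is uniformly continuous on bounded sets, $\J_p$ is continuous on $\LL^\infty$. The equation then gives $u\in C^1(I;\LL^\infty)$.

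Let $a$ be differentiable at an interior point $t$. Replacing $u$ by $-u$ if necessary, assume that $a(t)=\operatorname{ess\,sup}u(t)$. The set $\{u(t)>a(t)-h^2\}$ has positive measure, and on it $\J_pu(t)\le-\gamma(t)+o(1)$, uniformly as $h\downarrow0$. Evaluating the expansion $u(t-h)=u(t)-h\J_pu(t)+o(h)$ on this set, we get $a(t-h)\ge a(t)+h\gamma(t)+o(h)$. This is \eqref{max}.
\end{proof}

\begin{cor}[$\LL^\infty$ stability]\label{cor.stab}
Estimate \eqref{stab} holds for all $p>1$.
\end{cor}

\begin{proof}
For $q<\infty$ it is contained in Proposition \ref{prop.contr}. For $q=\infty$, the solution is bounded on compact time intervals, and $a'\le0$ by \eqref{max}.
\end{proof}

\section{$\LL^q$--$\LL^\infty$ smoothing effect for solutions}\label{sec.smooth}
In this section $p>2$. We use the following elementary fact. If $D$ is locally Lipschitz on $(0,\infty)$ and $c>0$, then
\begin{equation}\label{ode}
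D'\le-cD^{p-1}\ \text{ a.e. on }\{D>0\}\qquad\Longrightarrow\qquad D(t)\le\big(c(p-2)t\big)^{-\frac1{p-2}}\ \text{ for all }t>0.
\end{equation}
Indeed, $D_+$ is nonincreasing. So if $D(t)>0$, then $D>0$ and $(D^{2-p})'\ge c(p-2)$ a.e.\ on $(0,t]$, and we integrate.

The next proposition is the heart of the proof.

\begin{prop}\label{prop.key}
Let $u$ be a bounded solution, and let $E$ be a measurable set with $\|J\|_\infty|E|\le\delta^{p-1}$. Then
\[
\|u(t)\|_\infty\le\K_1t^{-\frac1{p-2}}+\delta^{-1}\|u(t)\|_{\LL^\infty(E^c)}\qquad\text{for all }t>0.
\]
\end{prop}

\begin{proof}
Put $b(t)=\|u(t)\|_{\LL^\infty(E^c)}$ and $D=a-b/\delta$. Both are locally Lipschitz, by Lemma \ref{lem.max}. Note that $\delta\le\frac12$, and that $\int_EJ(x-y)\,dy\le\delta^{p-1}\le\frac12$ for all $x$.

Consider a.e.\ time at which $D>0$, that is, $b<\delta a$. Keeping only $y\in E^c$ in \eqref{max}, we find
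\[
a'\le-\tfrac12(a-b)^{p-1}\le-2^{-p}a^{p-1}.
\]
At points $x\in E^c$, we split the integral $\J_pu(x)$ into $y\in E^c$ and $y\in E$, and obtain
\[
|b'|\le\|\J_pu\|_{\LL^\infty(E^c)}\le(2b)^{p-1}+\delta^{p-1}(2a)^{p-1}\le2^p\delta^{p-1}a^{p-1}.
\]
Since $2^p\delta^{p-2}=2^{-p-1}$ and $0<D\le a$, it follows that
\[
D'\le-\big(2^{-p}-2^p\delta^{p-2}\big)a^{p-1}\le-2^{-p-1}D^{p-1}.
\]
Now apply \eqref{ode}.
\end{proof}

\begin{thm}[Cauchy]\label{thm.smooth}
For every $q\in[1,\infty]$ and $u_0\in\LL^q$, problem \eqref{eqC} has exactly one solution, and it satisfies \eqref{smooth}.
\end{thm}

\begin{proof}
\step{1}{Bounded data}
If $\|f\|_\infty,\|g\|_\infty\le M$, the mean value theorem and $\|J\|_1=1$ give
\begin{equation}\label{lip}
\|\J_pf-\J_pg\|_r\le2(p-1)(2M)^{p-2}\|f-g\|_r,\qquad1\le r\le\infty.
\end{equation}
So for $u_0\in\LL^q\cap\LL^\infty$, Picard's theorem gives a unique local solution in that space. It is global and bounded, because its $\LL^q$ and $\LL^\infty$ norms do not increase. For $q=\infty$ this completes the proof, since \eqref{smooth} follows from \eqref{stab} and $\K_2\ge1$.

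Let $q<\infty$ and fix $t>0$. Choose
\[
E=\{|u(t)|>k\},\qquad k=\big(\delta^{1-p}\|J\|_\infty\big)^{1/q}\|u(t)\|_q.
\]
By Chebyshev's inequality, $\|J\|_\infty|E|\le\delta^{p-1}$. Hence Proposition \ref{prop.key} gives
\begin{equation}\label{inst}
\|u(t)\|_\infty\le\K_1t^{-\frac1{p-2}}+\K_2\|u(t)\|_q.
\end{equation}

\step{2}{General data}
Let $u_0^j\in\LL^q\cap\LL^\infty$ converge to $u_0$ in $\LL^q$. By Proposition \ref{prop.contr}, the corresponding solutions $u^j$ converge in $\LL^q$, uniformly in time, to some $u$. At each $t$ a subsequence converges a.e., so $u$ satisfies \eqref{inst}. Thus $u^j$ and $u$ are uniformly bounded for $t\ge\tau>0$. By \eqref{lip} with $r=q$, we may pass to the limit in
\[
u^j(t)-u^j(\tau)=\int_\tau^t\J_pu^j(s)\,ds.
\]
Hence $u$ is a solution. By Proposition \ref{prop.contr} it is the only one, and $\|u(t)\|_q\le\|u(t_0)\|_q$. So \eqref{inst} implies \eqref{smooth}.
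\end{proof}

\begin{proof}[Proof of the boundedness statements in Theorem \ref{thm.dom}]
For (D), extend $u$ by zero, so that $u_t=\mathbf 1_\Omega\J_pu$. The sets $A(t)$ of Proposition \ref{prop.contr} lie in $\Omega$. So do the sets $\{u(t)>a(t)-h^2\}$ of Lemma \ref{lem.max} for small $h$, unless $a(t)=0$, in which case \eqref{max} is trivial. Nothing else changes.

For (N), restrict all points and integrals to $\Omega$. Only Proposition \ref{prop.key} uses a lower bound on the mass of $J$. Replace $\delta$ there by $\delta_\kappa=\kappa^{1/(p-2)}\delta$. Then $\delta_\kappa^{p-1}\le\kappa/2$, so $\int_{\Omega\setminus E}J(x-y)\,dy\ge\kappa/2$ for $x\in\Omega$. The two estimates in its proof become
\[
a'\le-\kappa2^{-p}a^{p-1},\qquad|b'|/\delta_\kappa\le\kappa2^{-p-1}a^{p-1},
\]
and \eqref{ode} applies with $c=\kappa2^{-p-1}$.
\end{proof}

\section{Higher regularity of solutions}\label{sec.time}

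\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
By \eqref{stab} and Lemma \ref{lem.max}, we may choose a representative with $|u|\le M$ for $t\ge t_0$ and with each $u(x,\cdot)$ Lipschitz. For $x$ outside a null set, which we discard,
\begin{equation}\label{eq.w}
u_t(x,t)=\int J(x-y)L_p(w(t))\,dy,\qquad w(t)=w_{x,y}(t):=u(y,t)-u(x,t).
\end{equation}
This holds for every $t\ge t_0$, because the right-hand side is continuous in $t$. All the bounds below are on $[t_0,\infty)$, are uniform in $x$ and $y$, and depend only on $p$ and $M$.

\step{1}{Bootstrap}
We have $L_p\in C^{N-1,\alpha}([-2M,2M])$. Suppose that $u(x,\cdot)$ is bounded in $C^j$ for some $j\le N-1$. By the chain rule so is $L_p(w)$, and differentiation under the integral in \eqref{eq.w} bounds $u(x,\cdot)$ in $C^{j+1}$. Starting from $j=0$, we reach $C^N$.

The function $\partial_t^{N-1}L_p(w)$ is a finite sum of products of factors $L_p^{(i)}(w)$ and $w^{(i)}$ with $i\le N-1$. These $w^{(i)}$ are bounded and Lipschitz, so every factor is bounded and $\alpha$-H\"older. By \eqref{eq.w}, the same is true of $\partial_t^Nu(x,\cdot)$. This proves \eqref{time}.

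\step{2}{Even $p$}
Now $L_p(w)=w^{p-1}$, so the bootstrap never stops. Let $z'=(2z)^{p-1}$ with $z(0)=M$. Suppose that $|\partial_t^iu|\le z^{(i)}(0)$ for $i\le k$. Leibniz's rule in \eqref{eq.w} gives
\[
|\partial_t^{k+1}u|\le\big((2z)^{p-1}\big)^{(k)}(0)=z^{(k+1)}(0).
\]
By induction, for all $k\ge0$,
\[
|\partial_t^ku|\le z^{(k)}(0)=M\big(2^{p-1}M^{p-2}\big)^k\prod_{i=0}^{k-1}\big(1+i(p-2)\big).
\]
The product is at most $k!\,(p-1)^k$. This gives \eqref{analytic}, and hence analyticity.
\end{proof}

The proof applies equally to (D) and (N), with $x\in\Omega$, since it uses only that the kernel has mass at most one. This completes the proof of Theorem \ref{thm.dom}.

\section{Some consequences}\label{sec.cons}

\subsection{Smaller constants}

\begin{prop}\label{prop.const}
Let $p>2$, let $u$ solve \eqref{eqC}, and put $m(t)=\|J\|_\infty^{1/q}\|u(t)\|_q$. Then, for all $t>0$,
\begin{equation}\label{c1}
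\|u(t)\|_\infty\le\big((p-2)t\big)^{-\frac1{p-2}}+m(0).
\end{equation}
If $u_0\ge0$, then also, for $0\le t_0\le t$,
\begin{equation}\label{c2}
\|u(t)\|_\infty\le\max\Big\{2\Big(\frac2{(p-2)t}\Big)^{\frac1{p-2}},\ 2m(t_0)\Big\}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{stab} we may assume $q<\infty$. Jensen's inequality gives $J*|u|\le(J*|u|^q)^{1/q}\le m$. A second application, in \eqref{max}, gives
\begin{equation}\label{jensen}
a'\le-(a-m)_+^{p-1}\qquad\text{for a.e. }t>0.
\end{equation}
Since $m$ is nonincreasing, \eqref{c1} follows from \eqref{ode} with $D=a-m(0)$ and $c=1$.

For \eqref{c2} we use the scaling argument of \cite{BC81}, as in \cite{BS}. For $\lambda\ge1$, the function $\lambda^{1/(p-2)}u(x,\lambda t)$ is a solution with a larger datum. By Proposition \ref{prop.contr} it lies above $u\ge0$, so $t^{1/(p-2)}a(t)$ is nondecreasing. With \eqref{jensen}, this gives $(a-m)_+^{p-1}\le a/((p-2)t)$ for a.e.\ $t$, and for all $t>0$ by continuity. So either $a\le2m$ or $a^{p-2}\le2^{p-1}/((p-2)t)$.
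\end{proof}

The constants given in the proof of \cite[Theorem 4.2]{BS} are
\[
2\Big(\frac8{p-2}\Big)^{\frac1{(p-2)(p-1)}}\qquad\text{and}\qquad\Big(q(8p)^{\frac{p(p+q)}q}\Big)^{\frac1{p-1}}\|J\|_\infty^{1/q}.
\]
Both exceed their counterparts in \eqref{c1} and \eqref{c2}. For the first one, this reduces to $(2/\sigma)^\sigma\le e^{2/e}<4$ with $\sigma=p-2$.

\subsection{Optimality of the time regularity}
The following example confirms, for noninteger $p>2$, the conjecture of \cite{BS} that the order $p$ cannot be improved. It also shows that odd integers are no exception, even for smooth kernels.

\begin{prop}\label{prop.opt}
Suppose that $p>2$ is not an even integer. Let $J$ be positive in a ball $B$ centered at the origin, and zero outside $B$. There are $u_0\in\LL^1\cap\LL^\infty$ and $t_*>0$ such that, for a.e.\ $x$ near the origin, $u_t(x,t_*+h)$ is not the sum of a polynomial in $h$ and $o(|h|^{p-1})$ as $h\to0$.

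In particular, $u(x,\cdot)$ is not $C^p$ near $t_*$ if $p$ is odd. If $p\notin\N$, it is not $C^{[p],\beta}$ near $t_*$ for any $\beta>p-[p]$.
\end{prop}

\begin{proof}
By \eqref{lip}, Picard's theorem in $\LL^1\cap\LL^\infty$ also applies backward in time. So for small $t_*>0$ there is a solution with $u(t_*)=\mathbf 1_B$. Let $g=\J_p\mathbf 1_B$. On $B$, the function $g(x)=-\int_{B^c}J(x-y)\,dy$ is continuous, vanishes at the origin, and is negative elsewhere. Fix $x\in B$ and split \eqref{eq.w} into two parts.

For $y\in B$ we have $w(t_*+h)=h(g(y)-g(x))+o(h)$, uniformly in $y$. These points contribute
\[
\Gamma(x)L_p(h)+o(|h|^{p-1}),\qquad\text{where}\quad\Gamma(x):=\int_BJ(x-y)L_p(g(y)-g(x))\,dy.
\]
The function $\Gamma$ is continuous and $\Gamma(0)<0$, so $\Gamma\ne0$ near the origin.

For $y\notin B$, $w(t_*+h)$ stays uniformly close to $-1$, where $L_p$ is smooth. By \eqref{time}, these points contribute a $C^N$ function of $h$. Since $N\ge p-1$, this is a polynomial plus $o(|h|^{p-1})$.

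Finally, $L_p(h)=|h|^{p-2}h$ is a polynomial plus $o(|h|^{p-1})$ only when $p$ is an even integer. The last two assertions follow from Taylor's formula.
\end{proof}

\end{document}
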